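\documentclass[aps,amsmath,amssymb,a4paper,prd,twocolumn]{revtex4-1}

\def\eq#1{{eq.~(\ref{#1})}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\TeV}{\,\mathrm{TeV}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\beps}{\boldsymbol{\epsilon}}
\newcommand{\bet}{\boldsymbol{\eta}}

\begin{document}
\title{Current algebra and an upper bound on composite diphoton widths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Composite pseudo-scalars are standard candidates for diphoton resonances at the LHC, and their diphoton width is usually estimated by scaling up QCD. Here we bound it. From current algebra we derive sum rules that relate gauge boson fusion into a new sector to the slope of its vacuum polarization. For confining theories with fundamental fermions of any mass and charge at most $e_{\rm max}$, they give, at leading order in $1/N$,
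$\sum_{P}\Gamma_{P\to\gamma\gamma}/m_P^3\le 6e_{\rm max}^2\sum_V\Gamma_{V\to e^+e^-}/m_V^3$.
The sums run over all spin-0 and all vector mesons. We also bound the chiral anomaly and the triple gauge coupling by the same two-point function, and we discuss the consequences for dynamical electroweak symmetry breaking without new coloured states.
\end{abstract}

\maketitle

The diphoton excess near 750 GeV in the 2015 LHC data was not confirmed~\cite{diphoton}, but it raised a question that applies to every diphoton search: how large can the diphoton width of a composite state be? Buarque Franzosi and Frandsen~\cite{BFF} argued that a pseudo-scalar $P$ from a colourless sector involved in electroweak symmetry breaking (EWSB) can give a 5 fb signal, which needs $\Gamma_{P\to\gamma\gamma}/m_P\simeq3\times10^{-4}$ in direct production. They estimated, up to unknown non-perturbative factors,
\bea
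\frac{\Gamma_{P\to\gamma\gamma}}{m_P}\sim\frac{\alpha^2m_P^2}{64\pi^3f_P^2}\Big(\sum_Qd(R_Q)\,e_Q^2\Big)^2 ,
\label{eq:estimate}
\eea
for constituents $Q$ of charge $e_Q$ and multiplicity $d(R_Q)$, and raised the width by lowering the decay constant $f_P$. Nothing in \eq{eq:estimate} indicates how far this can be taken.

In weakly coupled models the width has been constrained through perturbative unitarity and the running of the gauge couplings~\cite{weak}. At strong coupling the light-by-light helicity sum rule~\cite{LbL} requires higher spin partners of a spin-0 resonance~\cite{Roig}, but it sets no upper limit. Approximate duality sum rules express $\sum\Gamma_{\gamma\gamma}/m^3$ through constituent quark masses~\cite{Gerasimov}. Closest to this study are the large-$N$ bootstrap bounds on the chiral anomaly~\cite{AR,MPS}. They apply to Goldstone bosons and need other scattering data as input, \emph{e.g.} the pion polarizabilities. That program has been extended to the gravitational anomaly~\cite{Dong} and to the pion form factor together with the current two-point function~\cite{AKR}.

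\bigskip
In this study we bound the width by a two-point function alone. For a confining $SU(N)$ theory with Dirac fermions in the fundamental representation we show that, at leading order in $1/N$,
\bea
\sum_{J=0}\frac{\Gamma_{P\to\gamma\gamma}}{m_P^3}\;\le\;6\,e_{\rm max}^2\sum_V\frac{\Gamma_{V\to e^+e^-}}{m_V^3}\, .
\label{eq:main}
\eea
The left side includes all scalars and pseudo-scalars, $\Gamma_{V\to e^+e^-}$ is the one-photon width of the vector meson $V$, and $e_{\rm max}$ is the largest $|e_Q|$. The constituent masses are arbitrary and $P$ need not be a Goldstone boson. No flavour symmetry or resonance saturation is assumed. In the heavy quark limit, spin symmetry gives $\Gamma_{P\to\gamma\gamma}=3e_Q^2\Gamma_{V\to e^+e^-}$ for each degenerate $S$-wave pair~\cite{Kwong}. Eq.~(\ref{eq:main}) shows that a relation of this form survives as an inequality down to the chiral limit.

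The bound follows from a sum rule that is valid at any $N$. We obtain it by applying the Cabibbo--Radicati sum rule~\cite{CR} to a target that is itself a gauge boson, whose charge radius is fixed by gauge invariance. To our knowledge the resulting sum rule and bounds are new. The use of an empty isospin-2 channel to obtain positivity is familiar from Higgs coupling sum rules~\cite{Higgs} and from~\cite{AR,MPS}.

Our one assumption about high energies is the usual Regge condition behind current algebra sum rules, stated below. For constituents in two-index representations, as in the benchmark models of~\cite{BFF}, we obtain an identity but not an upper bound.

\bigskip
{\bf Simplified Lagrangian and fusion cross-sections:}

Consider a unitary, parity conserving sector with a mass gap and an unbroken vector-like $SU(2)$ symmetry, which we call isospin. It need not be weak isospin. Its currents define
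\bea
i\!\int\! d^4x\,e^{iqx}\langle TJ^a_\mu(x)J^b_\nu(0)\rangle&=&\delta^{ab}(q_\mu q_\nu-q^2g_{\mu\nu})\Pi(q^2),\nonumber\\
\Pi'\equiv\frac{d\Pi}{dq^2}\Big|_{0}&=&\frac1\pi\int\frac{ds}{s^2}\,{\rm Im}\,\Pi(s) .
\label{eq:Pi}
\eea
We gauge isospin with a small coupling $g$ and field strength $W^a_{\mu\nu}=\partial_\mu W^a_\nu-\partial_\nu W^a_\mu+g\epsilon^{abc}W^b_\mu W^c_\nu$. Below the gap, and up to dimension six, the most general Lagrangian is
\bea
{\cal L}&=&-\frac14(W^a_{\mu\nu})^2-\frac{c_2}{2}(D^\mu W^a_{\mu\nu})^2\nonumber\\
&&+\,\frac{g\,c_3}{6}\,\epsilon^{abc}W^{a\,\nu}_\mu W^{b\,\rho}_\nu W^{c\,\mu}_\rho .
\label{eq:lag}
\eea
Matching the two-point function gives
\bea
c_2=g^2\Pi' ,
\eea
while $c_3$ is fixed by the three-point function. For weak isospin, $m_W^2c_2$ is the oblique parameter ${\cal W}$~\cite{BPRS} and $m_W^2|c_3|$ is the anomalous coupling $|\lambda_\gamma|$~\cite{HLM}.

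Let $\sigma^{+-}$, $\sigma^{++}$ and $\sigma^{33}$ be the total cross-sections, at order $g^4$, for the massless pairs $W^+W^-$, $W^+W^+$ and $W^3W^3$ to fuse into states of the sector. We write $\bet$ for the transverse polarization vector of the first boson and $\beps$ for that of the second. We will show that
\bea
&&\int\frac{ds}{s}\left[\sigma^{+-}(\bet,\beps)-\sigma^{++}(\bet,\beps^*)\right]\nonumber\\
&&\quad=\pi g^2\left[2c_2+c_3\left(|\beps\cdot\bet|^2+|\beps^*\!\cdot\bet|^2-1\right)\right].\quad
\label{eq:SR}
\eea
For circular polarizations with total helicity 0 or 2, and for parallel or perpendicular linear polarizations, this reads
\bea
\int\frac{ds}{s}\,(\sigma^{+-}_{0}-\sigma^{++}_{2})&=&2\pi g^4\Pi' ,
\label{eq:SR0}\\
\int\frac{ds}{s}\,(\sigma^{+-}_{2}-\sigma^{++}_{0})&=&2\pi g^4\Pi' ,
\label{eq:SR2}\\
\int\frac{ds}{s}\,(\sigma^{+-}_{\parallel,\perp}-\sigma^{++}_{\parallel,\perp})&=&\pi g^2(2c_2\pm c_3) .
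\label{eq:SRlin}
\eea
The difference of the first two is the known helicity sum rule~\cite{LbL}.

\bigskip
{\bf Derivation of the sum rules:}

We first recall the current algebra. Let $n$ be a null vector, with $v^+=n\cdot v$ and $v^2=v^+v^--{\bf v}^2$. For a conserved isospin current ${\cal J}$ define
\bea
\rho^a_{XY}(\bq)=\frac{1}{2p^+}\langle X|\,n\cdot{\cal J}^a(0)\,|Y\rangle .
\eea
Here $X$ and $Y$ are light-front helicity states with the same $p^+$, whose transverse momenta differ by $\bq$. The sum rules of Adler, Fubini, Dashen and Gell-Mann~\cite{algebra} state that
\bea
[\rho^a(\bq),\rho^b(\bq')]=i\epsilon^{abc}\rho^c(\bq+\bq') ,
\eea
where the matrix product runs over all intermediate states. We expand $\rho^a=T^a+iq_iD^a_i-\frac12q_iq_jR^a_{ij}+\dots$ and set $D^\pm=(D^1\pm iD^2)/\sqrt2$. The coefficient of $q_iq'_j$ is
\bea
[D^+_i,D^-_j]=R^3_{ij} ,
\label{eq:DD}
\eea
which is the operator form of the Cabibbo--Radicati sum rule.

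Eq.~(\ref{eq:DD}) rests on an unsubtracted dispersion relation, which holds if the crossing-odd Regge exchanges have intercept below one. This is our assumption. As for the photon target in~\cite{LbL}, we apply it at the leading order in the weak coupling, and later at the leading order in $1/N$. In the latter case it says that meson trajectories have intercept below one, as is assumed in~\cite{AR,MPS}.

The matrix $D$ describes the absorption of real quanta. Take a stable target $w$ of mass $\mu$ and a state $X$ of squared mass $s\neq\mu^2$. For $q^+=0$, current conservation reads $\frac12q^-{\cal J}^+=q_i{\cal J}^i$, with $q^-p^+=s-\mu^2+O(\bq)$. Hence
\bea
i\langle X|D^a_i|w\rangle=\frac{\langle X|{\cal J}^{a\,i}|w\rangle}{s-\mu^2} ,
\eea
where the right side is evaluated at $\bq=0$, so that $q^2=0$. With the flux factor $2(s-\mu^2)$, the absorption cross-section for a quantum that couples with strength $g$ obeys
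\bea
\int\frac{ds\;\sigma(s)}{s-\mu^2}=\pi g^2\sum_{X\neq w}|\langle X|\beps\cdot{\bf D}|w\rangle|^2 .
\label{eq:optical}
\eea

Next we make the gauge boson into a legitimate target. We split $gW=A+gw$ into a background field $A$ and an isotriplet field $w$, and consider
\bea
{\cal L}_w&=&{\cal L}_{\rm sector}[A+gw]-\frac14(D_\mu w^a_\nu-D_\nu w^a_\mu)^2\nonumber\\
&&-\,\frac12\epsilon^{abc}F^{a\mu\nu}w^b_\mu w^c_\nu+\frac{\mu^2}{2}(w^a_\mu)^2 ,
\label{eq:target}
\eea
where $D_\mu$ and $F_{\mu\nu}$ contain only $A$. The second and third terms are the part of the Yang--Mills Lagrangian quadratic in $w$. The first term includes the counterterm that sets $\Pi(0)=0$. Eq.~(\ref{eq:target}) is invariant under background gauge transformations, so ${\cal J}=\delta S/\delta A$ is a conserved isospin current. For $\mu$ below the gap $w$ is stable. We take the expectation value of \eq{eq:DD} in a transversely polarized $w^+$, extract the order $g^2$, and then let $\mu\to0$. Three matrix elements are needed.

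(i) {\it Elastic terms.} At order $g^0$, for an incoming polarization with $n\cdot\eta=0$, the vertex from \eq{eq:target} is
\bea
\rho^a=T^a\Big[-\eta\cdot\eta'^*+\frac{(n\cdot\eta'^*)(q\cdot\eta)}{p^+}\Big] .
\label{eq:tree}
\eea
For transverse $\eta'$ this is $T^a\,\bet\cdot\bet'^*$. For the longitudinal vector $\eta'=(p+q)/\mu-\mu n/p^+$ the two terms cancel. Neither result depends on $\bq$. Thus $\langle w|D|w\rangle=O(g^2)$, and the intermediate state $w$ enters \eq{eq:DD} only at order $g^4$.

(ii) {\it Inelastic terms.} A current with $q^+=0$ creates nothing from the vacuum, so at order $g$ the state $X$ contains no $w$. There are two contributions. Both quanta can couple directly to the sector, or they can fuse into a virtual $w$ which then converts into $X$. The $k_\mu k_\nu/\mu^2$ term of the $w$ propagator drops out because $\langle X|J_\mu|0\rangle$ is conserved. For $\mu\to0$ these are exactly the diagrams for $WW\to X$ in the gauge theory. Contracting \eq{eq:DD} with $\epsilon_i^*\epsilon_j$ and using \eq{eq:optical}, we find that the left side of \eq{eq:SR} equals
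\bea
\pi g^2\,\epsilon_i^*\epsilon_j\langle w^+|R^3_{ij}|w^+\rangle .
\label{eq:half}
\eea

(iii) {\it The radius.} At $\mu=0$ the form factor depends only on $\bq$ and the polarizations. By dimensional analysis its $O(\bq^2)$ term comes from the dimension-six operators in \eq{eq:lag}.

For the first operator, expand $E_\nu=D^\mu W_{\mu\nu}=E_\nu^{(1)}+E_\nu^{(2)}+\dots$ in powers of the fields. The Yang--Mills vertex for a probe $\delta W$ is $\delta W\cdot E^{(2)}[w,w]$. On shell $E^{(1)}[w]=0$, while $E^{(1)}[\delta W]=-q^2\delta W$ for a probe polarized along $n$. The operator therefore contributes
\bea
-c_2\,E^{(1)}[\delta W]\cdot E^{(2)}[w,w]=c_2q^2\,\delta W\cdot E^{(2)}[w,w] .\quad
\eea
This is the tree vertex times $c_2q^2=-c_2\bq^2$.

The second operator gives the vertex $igc_3\epsilon^{abc}{\rm tr}(f_1f_2f_3)$. Here $f_{\mu\nu}=k_\mu e_\nu-k_\nu e_\mu$, with $(k,e)=(q,n)$, $(p,\eta)$ and $(-p-q,\eta'^*)$. Since $n$ is orthogonal to $q$, $\eta$ and $\eta'$, and $2p\cdot q=\bq^2$,
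\bea
{\rm tr}(f_1f_2f_3)=p^+\!\left[\bq^2\,\bet\cdot\bet'^*-2(\bq\cdot\bet)(\bq\cdot\bet'^*)\right].\quad
\eea
In the same normalization the tree vertex is $2ig\epsilon^{abc}p^+\bet\cdot\bet'^*$. For $\bet'=\bet$ the form factor of $w^+$ is then $1-c_2\bq^2+c_3(\frac12\bq^2-|\bq\cdot\bet|^2)$, so that
\bea
\langle R^3_{ij}\rangle=(2c_2-c_3)\delta_{ij}+c_3(\eta_i\eta_j^*+\eta_i^*\eta_j) .
\eea
Inserting this in \eq{eq:half} gives \eq{eq:SR}.

\bigskip
{\bf Free multiplets:}

As an independent check we compute both sides for a free complex scalar or Dirac multiplet of mass $m$ and arbitrary isospin. Let $x$ be the light-front momentum fraction of one final particle, $\bar x=1-x$ and $z=m^2/(x\bar xs)$. From $d\sigma=|{\cal M}|^2dx/(16\pi s)$ we have
\bea
\int\frac{ds}{s}\,\sigma=\frac{1}{16\pi m^2}\int_0^1\!dx\,x\bar x\int_0^1\!dz\,|{\cal M}|^2 .
\label{eq:measure}
\eea
The tree amplitude factorizes~\cite{GHL} as ${\cal M}=g^2(xT^aT^b+\bar xT^bT^a)M$, where $M$ is the QED amplitude with $e=1$. Using $[T^+,T^-]=T^3$, the isospin trace in $\sigma^{+-}-\sigma^{++}$ is $\frac12(x^2+\bar x^2)T_R$, with $T_R={\rm Tr}\,(T^3)^2$. The values of $|M|^2$, summed over final spins and averaged over azimuth, are
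\bea
\begin{array}{c|c|c}
 & \text{scalar} & \text{Dirac}\\ \hline
\parallel & 4z^2+2\bar z^2 & 2/(x\bar x)-8z^2-4\bar z^2\\
\perp & 2\bar z^2 & 2/(x\bar x)-4\bar z^2\\
0 & 4z^2 & 4z/(x\bar x)-8z^2\\
2 & 4\bar z^2 & 4\bar z/(x\bar x)-8\bar z^2
\end{array}
\label{eq:table}
\eea
with $\bar z=1-z$.

Let $c=g^2T_R/(480\pi^2m^2)$. In units of $\pi g^2c$, the left side of \eq{eq:SRlin} evaluates to $(\parallel,\perp)=(3,1)$ for scalars and $(14,18)$ for fermions. The known one-loop coefficients are $(c_2,c_3)=(c,c)$ and $(8c,-2c)$ respectively~\cite{HLM}, so $2c_2\pm c_3$ reproduces all four numbers. Eqs.~(\ref{eq:SR0}) and (\ref{eq:SR2}) then hold as well, because the two helicity entries are exchanged by $z\leftrightarrow\bar z$.

\bigskip
{\bf $P\to\gamma\gamma$ and $V\to e^+e^-$ decay widths}

We now take a confining $SU(N)$ theory with a fixed number of fundamental Dirac fermions $Q$, and use two standard properties of the large-$N$ limit~\cite{largeN}. First, current correlators are given by diagrams with a single fermion loop. They are therefore sums over flavours, and each term is independent of which other flavours exist. For total helicity $\lambda=0,2$ we can write
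\bea
\sigma^{\gamma\gamma}_\lambda=e^4\sum_Qe_Q^4\,\hat\sigma_{Q,\lambda}\, ,\qquad\Pi_{\rm em}=\sum_Qe_Q^2\,\Pi_Q\, .
\eea
Second, the intermediate states are single narrow $Q\bar Q$ mesons.

Fix a flavour $Q$ and add a degenerate copy of it. This leaves $\hat\sigma_Q$ and $\Pi_Q$ unchanged and provides an isospin symmetry, with
\bea
\sigma^{33}_\lambda=\tfrac18g^4\hat\sigma_{Q,\lambda}\, ,\qquad\Pi=\tfrac12\Pi_Q\, .
\eea
In terms of the cross-sections $\sigma^{(I)}\ge0$ for total isospin $I$,
\bea
\sigma^{+-}&=&\tfrac13\sigma^{(0)}+\tfrac12\sigma^{(1)}+\tfrac16\sigma^{(2)},\nonumber\\
\sigma^{33}&=&\tfrac13\sigma^{(0)}+\tfrac23\sigma^{(2)},\qquad\sigma^{++}=\sigma^{(2)} .
\eea
No $Q\bar Q$ meson has $I=2$. Hence $\sigma^{++}=0$ and $\sigma^{33}\le\sigma^{+-}$ at every energy, and eqs.~(\ref{eq:SR0}) and (\ref{eq:SR2}) give
\bea
\int\frac{ds}{s}\,\hat\sigma_{Q,\lambda}\le8\pi\,\Pi'_Q\, .
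\label{eq:flavour}
\eea
This inequality no longer refers to the added copy.

A meson $R$ of spin $J$ contributes $16\pi^2(2J+1)\Gamma^\lambda_{R\to\gamma\gamma}\,\delta(s-m_R^2)/m_R$ to $\sigma^{\gamma\gamma}_\lambda$~\cite{Roig}. Summing \eq{eq:flavour} over flavours we obtain, for each $\lambda$,
\bea
\sum_R(2J+1)\frac{\Gamma^\lambda_{R\to\gamma\gamma}}{m_R^3}\le8\pi\alpha^2\sum_Qe_Q^4\,\Pi'_Q\, .
\label{eq:master}
\eea
Finally, ${\rm Im}\,\Pi_{\rm em}=\pi\sum_Vf_V^2\delta(s-m_V^2)$ and $\Gamma_{V\to e^+e^-}=4\pi\alpha^2f_V^2/(3m_V)$, so
\bea
\sum_Qe_Q^2\,\Pi'_Q=\frac{3}{4\pi\alpha^2}\sum_V\frac{\Gamma_{V\to e^+e^-}}{m_V^3}\, .
\eea
Using $e_Q^4\le e_{\rm max}^2e_Q^2$ and keeping only $J=0$ gives \eq{eq:main}.

The two parities can be bounded separately. Write $\sigma_0=\sigma_S+\sigma_P$ for the natural and unnatural parity states, so that $\sigma_\parallel=\sigma_S+\frac12\sigma_2$ and $\sigma_\perp=\sigma_P+\frac12\sigma_2$. With $\sigma^{++}=0$, eqs.~(\ref{eq:SR2}) and (\ref{eq:SRlin}) give
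\bea
\int\frac{ds}{s}\,\sigma^{+-}_{S,P}=\pi g^2(c_2\pm c_3)\quad\Rightarrow\quad|c_3|\le c_2\, .
\label{eq:parity}
\eea
If only pseudo-scalars are kept in \eq{eq:master}, each flavour on the right may thus be multiplied by $\frac12(1-c_3/c_2)$. For heavy constituents this factor tends to $5/8$.

There is little room to improve the coefficient in \eq{eq:main}. Apart from the sum rules, \eq{eq:flavour} used only $\sigma^{++}=0$, which is also true for a free doublet. For scalars with velocity $\beta=\tanh y$, the helicity-0 amplitude is $2(1-\beta^2)/(1-\beta^2\cos^2\theta)$ and its $J=0$ part is $2(1-\beta^2)y/\beta$. This wave contributes
\bea
\frac{1}{8\pi m^2}\int_0^\infty\frac{y^2\,dy}{\cosh^6y}=\frac{2\pi^2-15}{360\pi m^2}
\eea
to the left side of \eq{eq:flavour}. This is 79\% of the right side, $1/(60\pi m^2)$. No argument that applies to all sectors with $\sigma^{++}=0$ can therefore replace the 6 by less than $2\pi^2-15\simeq4.74$. For Dirac fermions the unnatural parity part of $|M_0|^2$ is $2z/(x\bar x)$, and the same calculation shows that the $0^{-+}$ wave alone fills $5(\pi^2-6)/48\simeq40\%$ of the bound.

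We may also compare with QCD~\cite{PDG}. The $\pi^0$, $\eta$ and $\eta'$ have diphoton widths of 7.8 eV, 0.52 keV and 4.3 keV, and contribute $1.1\times10^{-5}\GeV^{-2}$ to the left side of \eq{eq:master}. The $\rho$, $\omega$ and $\phi$ have leptonic widths of 7.0, 0.6 and 1.3 keV. Weighted by $\sum e_Q^4/\sum e_Q^2=17/45$ for $u,d$ and $1/9$ for $s$, they contribute $3.8\times10^{-5}\GeV^{-2}$ to the right side.

\bigskip
{\bf Model frameworks:}

We first return to \eq{eq:estimate}. In the chiral and large-$N$ limits the anomaly fixes $\Gamma_{\gamma\gamma}/m^3=\alpha^2N^2e_Q^4/(32\pi^3f_P^2)$ for the Goldstone boson of flavour $Q\bar Q$, in the normalization $f_\pi=92$ MeV. Eq.~(\ref{eq:master}) for this flavour becomes
\bea
\frac{N}{16\pi^2f_P}\le\sqrt{\Pi'_Q}\, .
\label{eq:anomaly}
\eea
This bounds the anomaly without any scattering data. It also shows that $f_P$ cannot be lowered freely at fixed vector spectrum.

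To make this explicit, let $m_V$ be the lightest vector mass and define
\bea
\frac{N\,d_Q}{12\pi^2}=\frac{m_V^2}{\pi}\int ds\,\frac{{\rm Im}\,\Pi_Q(s)}{(s+m_V^2)^2}\, .
\eea
The number $d_Q$ is the Adler function at Euclidean momentum $m_V$, normalized to one for free massless fermions. It is accessible on the lattice and we keep it as a parameter. Since $s+m_V^2\le2s$ on the spectrum, $\Pi'_Q\le Nd_Q/(3\pi^2m_V^2)$. In the chiral limit \eq{eq:anomaly} then gives $m_V\le16\pi f_P\sqrt{d_Q/3N}$. For any constituent masses \eq{eq:master} gives
\bea
\frac{\Gamma_{P\to\gamma\gamma}}{m_P}\le\frac{8\alpha^2}{3\pi}\,\frac{m_P^2}{m_V^2}\sum_QN\,d_Q\,e_Q^4\, .
\label{eq:dof}
\eea
Unlike \eq{eq:estimate}, this does not contain $f_P$ and is linear in the number of constituents.

The bound can also be written in terms of measured quantities. The oblique parameters are ${\cal W}=g_L^2m_W^2\Pi'_{33}$ and ${\cal Y}=g_Y^2m_W^2\Pi'_{YY}$~\cite{BPRS}, where $g_{L,Y}$ are the electroweak couplings and Goldstone poles do not contribute. Positivity of the spectral matrix gives $|\Pi'_{3Y}|^2\le\Pi'_{33}\Pi'_{YY}$. With $J_{\rm em}=J^3_L+J_Y$ we find
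\bea
\frac{\Gamma_{P\to\gamma\gamma}}{m_P}\le2\alpha\,e_{\rm max}^2\frac{m_P^2}{m_W^2}\left(s_w\sqrt{\cal W}+c_w\sqrt{\cal Y}\right)^2 ,
\label{eq:WY}
\eea
where $s_w$ and $c_w$ are the sine and cosine of the weak angle.

In minimal models of dynamical EWSB the constituents form degenerate doublets $(U,D)$ with left-handed weak couplings. Then $J_L=\frac12(J_V-J_A)$, and the axial spectral function is positive, so each doublet contributes at least $g_L^2m_W^2\Pi'_Q/8$ to ${\cal W}$. For any number of doublets with the same charges,
\bea
\frac{\Gamma_{P\to\gamma\gamma}}{m_P}&\le&16\,\alpha s_w^2\,(e_U^4+e_D^4)\frac{m_P^2}{m_W^2}\,{\cal W}\nonumber\\
&\simeq&2.5\,(e_U^4+e_D^4)\Big(\frac{m_P}{750\GeV}\Big)^2{\cal W} ,
\label{eq:TC}
\eea
where we used $\alpha=1/128$ and $s_w^2=0.231$.

We now apply this to direct production at 750 GeV, which is scenario 1 of~\cite{BFF}. The top-induced gluon fusion and photon fusion cross-sections computed there are $1.9\,y_{Pt}^2$ pb and $3\,{\rm fb}\times\Gamma_{P\to\gamma\gamma}/(0.34\GeV)$, where $y_{Pt}$ is the top Yukawa coupling of $P$. With $\Gamma_{P\to tt}=79\,y_{Pt}^2\GeV$, the signal is
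\bea
\sigma_{\gamma\gamma}&\simeq&\frac{24\,\Gamma_{P\to tt}+9\,\Gamma_{P\to\gamma\gamma}}{\Gamma_P}\,\frac{\Gamma_{P\to\gamma\gamma}}{\rm GeV}\,{\rm fb}\nonumber\\
&\le&24\,\frac{\Gamma_{P\to\gamma\gamma}}{\rm GeV}\,{\rm fb} .
\eea
A 5 fb signal thus needs $\Gamma_{P\to\gamma\gamma}/m_P\gtrsim2.8\times10^{-4}$. The top loop alone gives $9\times10^{-7}y_{Pt}^2$ for this ratio. In the range $y_{Pt}^2\le0.6$ of~\cite{BFF}, the strong sector must supply $2.5\times10^{-4}$ even if the two amplitudes interfere constructively. By eqs.~(\ref{eq:dof}) and (\ref{eq:TC}) it must then satisfy both
\begin{itemize}
\item $\sum_QN\,d_Q\,e_Q^4\gtrsim4.8\,(m_V/m_P)^2$,
\item ${\cal W}\gtrsim1.0\times10^{-4}/(e_U^4+e_D^4)$.
\end{itemize}
For one doublet with charges $\pm\frac12$ this means $Nd_Q\gtrsim39\,(m_V/m_P)^2$ and ${\cal W}\gtrsim8\times10^{-4}$.

For non-negative ${\cal W}$ and ${\cal Y}$, the 95\% credible region found by CMS lies within ${\cal W}<7.8\times10^{-5}$~\cite{CMSWY}. This limit treats the new states as heavier than the measured dilepton masses, which reach several TeV. Where it applies, and barring a cancellation against other new physics, charges $\pm\frac12$ give
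\bea
\Gamma_{P\to\gamma\gamma}/m_P\lesssim2.5\times10^{-5},\qquad\sigma_{\gamma\gamma}\lesssim0.6\ {\rm fb} ,
\label{eq:numbers}
\eea
with the top loop included in the second number. For the vertex $PF_{\mu\nu}\widetilde F^{\mu\nu}/\Lambda_P$, which gives $\Gamma_{P\to\gamma\gamma}=m_P^3/(4\pi\Lambda_P^2)$, this is $\Lambda_P\gtrsim42\TeV$ at any $m_P$. For charges $(1,0)$ the limit on the width is eight times weaker and is close to the required value. If the vectors are lighter, the two conditions above still hold, but they must be compared with resonance searches instead.

The benchmark models of~\cite{BFF} use $SU(3)$ sextets and $SU(2)$ adjoints. For two-index fermions $\sigma^{++}$ is not suppressed at large $N$, and \eq{eq:main} does not follow. The sum rule still applies. In the sextet model the charges are $\pm\frac12$, so the photon couples to $T^3$ and we may set $g=e$. A narrow isosinglet $P$ contributes equally to $\sigma^{33}_0$ and $\sigma^{+-}_0$, and \eq{eq:SR0} becomes
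\bea
16\pi^2\frac{\Gamma_{P\to\gamma\gamma}}{m_P^3}=2\pi e^4\Pi'+\int\frac{ds}{s}\left(\sigma^{++}_2-\bar\sigma^{+-}_0\right),\quad
\label{eq:finiteN}
\eea
where the bar means that $P$ is omitted. No expansion in $1/N$ is made here. Eq.~(\ref{eq:TC}) can be violated only if the last integral is positive. If the CMS limit applies, this integral must provide about 90\% of the width needed for a 5 fb signal. The adjoint model also relies on loops of elementary leptons, which we have not bounded.

\bigskip
{\bf Possible signatures:}

By \eq{eq:main}, a composite diphoton resonance implies a minimal coupling of its sector to leptons. If a single vector at 1 TeV dominates the sum and $e_{\rm max}=\frac12$, the 5 fb signal above requires $\Gamma_{V\to e^+e^-}\gtrsim0.3\GeV$.

A violation of the bound would be informative too. By \eq{eq:finiteN} it requires doubly charged states produced with helicity 2, and hence with angular momentum $J\ge2$. A doubly charged scalar resonance does not help.

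For large-$N$ sectors with vector-like weak charges, $c_2$ and $c_3$ are both proportional to the isospin index of each multiplet. Eq.~(\ref{eq:parity}) then gives
\bea
|\lambda_\gamma|\le{\cal W} ,
\eea
and a free scalar multiplet attains equality. Definite-helicity elastic amplitudes have no dimension-six term, so sum rules without boundary terms do not constrain $c_3$~\cite{SMEFT}. In that language $c_2$ is the boundary term, and current algebra determines its value.

\bigskip
{\bf Variations:}

If the constituents carry colour, \eq{eq:flavour} also limits gluon fusion at leading order in $\alpha_s$. Take a colour representation with dimension $d_r$, index $T_r$ and Casimir $C_r$. A colour singlet meson couples to each of the eight gluon pairs with $T_r/\sqrt{d_r}$ in place of $e_Q^2$. Since $8T_r^2/d_r=C_rT_r$,
\bea
\sum_{J=0}\frac{\Gamma_{P\to gg}}{m_P^3}\le2\alpha_sC_r\frac{\cal Z}{m_W^2} ,
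\eea
where ${\cal Z}=g_s^2m_W^2T_r\Pi'_Q$ is the gluonic analogue of ${\cal W}$.

In scenario 2 of~\cite{BFF}, $P$ comes from the decay of a nearly degenerate parent. That rate depends on the diphoton branching ratio and not on the width, so our bound restricts only the accompanying photon fusion. In a parity doubled spectrum the scalar and the pseudo-scalar share the single bound in \eq{eq:main}.

\bigskip
{\bf Summary:}

Assuming the standard Regge behaviour behind current algebra, we have derived the sum rule in \eq{eq:SR}. It ties gauge boson fusion into a new sector to the two dimension-six gauge operators that the sector generates, and we verified it for free scalars and fermions of any isospin.

For fundamental constituents at leading order in $1/N$, it bounds the diphoton widths of all mesons by the leptonic widths of the vector mesons. The coefficient is 6, and the same method cannot bring it below 4.74. Lowering the compositeness scale therefore does not raise the diphoton width beyond a limit set by the vector spectrum. For weak doublets with charges $\pm\frac12$, a 5 fb signal from direct production at 750 GeV needs an oblique parameter ${\cal W}$ ten times the present contact interaction limit.

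We have not estimated the $1/N$ corrections. At finite $N$, or for two-index constituents, the sum rule shows that any excess over the bound must be balanced by doubly charged states with $J\ge2$.

\end{document}
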